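# A short proof of Lipschitz stability in backscattering by small time-dependent potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nursultanov, Oksanen and Stefanov proved that a small time-dependent potential in the wave equation is determined, with Lipschitz stability, by its backscattering amplitude. We give an elementary proof. A classical formula for the free wave propagator turns each term of the Born series into an integral of weighted Radon transforms, and Young's inequality bounds all of them at once. The proof gives explicit constants and needs no bound on time derivatives of the potential.

## 1. Introduction

Let $n\ge3$ be odd, let $m=(n-1)/2$, and let $Z=\mathbb R\times\{x\in\mathbb R^n:|x|\le\rho\}$. A *potential* is a smooth function $q(t,x)$ supported in $Z$. For $s\in\mathbb R$ and $\omega\in S^{n-1}$, let $u^-(t,x;s,\omega)$ solve
$$(\partial_t^2-\Delta+q)u^-=0,\qquad u^-=\delta(t+s-x\cdot\omega)\quad\text{for }t<-s-\rho .$$
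As in [NOS], the scattering amplitude is
$$A^\sharp(s',\omega';s,\omega)=\iint q(t,x)\,u^-(t,x;s,\omega)\,\delta(t+s'-x\cdot\omega')\,dt\,dx, \tag{1}$$
and the backscattering data are
$$\tilde A^\sharp(\sigma',\sigma,\omega)=A^\sharp(\sigma'-\sigma,-\omega;\sigma'+\sigma,\omega).$$

### Previous results

The best known result on recovering a general small $q(t,x)$ from these data is the following.

**Theorem A** (Nursultanov, Oksanen and Stefanov [NOS, Theorem 2.1]). *Let $\Omega\subset\{|x|<\rho\}$ be a domain. There are $\varepsilon,k,C>0$ such that any two potentials supported in $\mathbb R\times\Omega$ with $\|q_1\|_{C^k},\|q_2\|_{C^k}<\varepsilon$ satisfy*
$$\|q_1-q_2\|_{L^\infty(\mathbb R;L^2(\mathbb R^n))}\le C\,\|\tilde A_1^\sharp-\tilde A_2^\sharp\|_{L^\infty(\mathbb R_{\sigma'};L^2(S^{n-1}_\omega;H^m(\mathbb R_\sigma)))}.$$
*In particular, $\tilde A_1^\sharp=\tilde A_2^\sharp$ implies $q_1=q_2$.*

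Earlier, Stefanov [S90] proved uniqueness for $n=3$ when $q_1\ge q_2$. For time-independent potentials, local and generic uniqueness results appear in [ER, S92, MU], and Rakesh and Uhlmann [RU] gave an elementary proof of uniqueness for $C^2$-small potentials in $\mathbb R^3$. For other formally determined data, Carleman estimates give Lipschitz stability for time-dependent potentials without smallness [KRS, FO]. Those data are not restricted to backscattering.

The only proof of Theorem A known to me is the original one. It has four main ingredients:

- an integral identity derived from time-dependent Lax–Phillips theory;
- a high-order progressive wave expansion, with higher-order energy estimates for the remainder;
- a splitting of the data into four terms, one of which is split into seven further families;
- a bound for weighted Radon transforms, proved with pseudodifferential operators.

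### What is new

We replace these ingredients by the Born series and two short lemmas. Apart from well-posedness of the wave equation and Duhamel's formula, we use only elementary Fourier analysis. The argument also proves more than Theorem A.

Write $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$, and let $Rv(\sigma,\omega)=\int_{x\cdot\omega=\sigma}v\,dS$ be the Radon transform. Both act in $x$ only. For a potential $q$ and a function $h(\sigma,\omega)$, put
$$\|q\|_W=\frac1{(2\pi)^n}\sup_t\int|\hat q(t,\xi)|\,d\xi,\qquad 
[h]^2=\frac1{2(2\pi)^{n-1}}\int_{S^{n-1}}\int_{-\rho}^{\rho}|\partial_\sigma^mh|^2\,d\sigma\,d\omega .$$
We normalize the data as
$$D_q(t,\sigma,\omega)=2\tilde A^\sharp(-t,\sigma,\omega).$$

**Theorem B.** *Let $q_1,q_2$ be potentials with $\|q_1\|_W,\|q_2\|_W\le\varepsilon$. Put $p=q_1-q_2$, $D=D_{q_1}-D_{q_2}$ and $\theta=8\rho^2\varepsilon$. Then, for every $t$,*
$$\big[D(t)-Rp(t)\big]\le\big((1+\theta)e^\theta-1\big)\sup_{|t'-t|\le2\rho}\|p(t')\|_{L^2}. \tag{2}$$
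*If $\varepsilon\le1/(40\rho^2)$, then*
$$\tfrac12\|p\|_{L^\infty L^2}\le\operatorname*{ess\,sup}_t\,[D(t)]\le\tfrac32\|p\|_{L^\infty L^2}. \tag{3}$$

**Theorem B implies Theorem A, with $k=(n+1)/2$.** For this $k$ the function $(1+|\xi|^2)^{-k}$ is integrable. So Cauchy–Schwarz and Plancherel give
$$\|q\|_W\le C_n\sup_t\|q(t)\|_{H^k}\le C_{n,\rho}\|q\|_{C^k}.$$
Also $[h]\le C_n\|h\|_{L^2(S^{n-1};H^m(\mathbb R))}$. Now use the first inequality in (3). ∎

Theorem B places no bound on time derivatives of the potentials. Its estimate is two-sided, and its constants are explicit and independent of $n$.

**Credit for ideas.** From [NOS] we keep the plan of treating the data as a perturbation of the Radon transform on time slices and absorbing the error by a supremum over time. Formula (7) below is the Born series form of the integral identity in [S90, NOS]. Born series have long been used in backscattering; see [P, MU, BM]. Formula (4) is the classical Riemann function of the one-dimensional Klein–Gordon equation. The simplification comes from using (4) to prove Lemma 2, which propagates a modulated plane wave exactly and without loss of derivatives.

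## 2. Two lemmas

Call $a(t,x,\omega)$ a *weight* if $\hat a(t,\xi,\omega)$ is continuous and decreases rapidly in $\xi$, locally uniformly in $(t,\omega)$. Potentials are weights. Extend the norm above by
$$\|a\|_W=\frac1{(2\pi)^n}\sup_t\int a^*(t,\xi)\,d\xi,\qquad a^*(t,\xi)=\sup_\omega|\hat a(t,\xi,\omega)| .$$
Fourier inversion gives $|a|\le\|a\|_W$. Products of weights are weights, and $\widehat{ab}=(2\pi)^{-n}\hat a*\hat b$ gives
$$\|ab\|_W\le\|a\|_W\|b\|_W .$$
When $R$ is applied to a function that depends on $\omega$, we use the same $\omega$ in the function and in the hyperplane.

**Lemma 1.** *Let $v(x)$ be smooth and supported in $\{|x|\le\rho\}$. Then $[Rv]=\|v\|_{L^2}$. Moreover, for every weight $a$ and all $t,c\in\mathbb R$,*
$$\big[R(av)(t,\cdot-c,\cdot)\big]\le\|a\|_W\|v\|_{L^2}.$$

*Proof.* The Fourier transform of $\sigma\mapsto R(av)(t,\sigma,\omega)$ at $\lambda$ is $\widehat{av}(t,\lambda\omega,\omega)$. Its modulus is at most $V(\lambda\omega)$, where
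$$V=(2\pi)^{-n}\,a^*(t,\cdot)*|\hat v| .$$
By Plancherel's theorem, polar coordinates and Young's inequality,
$$\big[R(av)(t,\cdot-c,\cdot)\big]^2\le\frac1{2(2\pi)^n}\int_{S^{n-1}}\int_{\mathbb R}|\lambda|^{n-1}V(\lambda\omega)^2\,d\lambda\,d\omega=\frac{\|V\|_{L^2}^2}{(2\pi)^n}\le\|a\|_W^2\|v\|_{L^2}^2 .$$
Since $Rv$ vanishes for $|\sigma|>\rho$, the same computation with $|\hat v|$ in place of $V$ gives the equality $[Rv]^2=(2\pi)^{-n}\|\hat v\|_{L^2}^2=\|v\|_{L^2}^2$. ∎

Let $G$ be the forward solution operator of $\partial_t^2-\Delta$. For $U$ vanishing when $t\ll0$, it is given by Duhamel's formula
$$GU(t)=\int_0^\infty S_\tau\,U(t-\tau)\,d\tau,$$
where $S_\tau$ is the Fourier multiplier with symbol $\sin(\tau|\xi|)/|\xi|$.

**Lemma 2.** *Let $a$ be a weight that vanishes for $|x|>\rho$. There are weights $K_ra$, $r\ge0$, with $\|K_ra\|_W\le2\rho\|a\|_W$, such that for all $f\in C_c^\infty(\mathbb R)$ and all $\omega$,*
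$$G\big(a\,f(t-x\cdot\omega)\big)=\int_0^\infty (K_ra)\,f(t-x\cdot\omega-r)\,dr\qquad\text{on }Z .$$

*Proof.* Let $J_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{-iz\cos\varphi}\,d\varphi$, so that $|J_0|\le1$ on $\mathbb R$. Put $\xi'=\xi-(\xi\cdot\omega)\omega$. Then
$$\frac{\sin\tau|\xi|}{|\xi|}=\frac12\int_{-\tau}^{\tau}\mu_{\tau,y}(\xi,\omega)\,dy,\qquad 
\mu_{\tau,y}(\xi,\omega)=e^{-iy\,\xi\cdot\omega}J_0\Big(|\xi'|\sqrt{\tau^2-y^2}\Big). \tag{4}$$
To see this, start from the identity in $\mathbb R^3$
$$\frac{\sin\tau|\zeta|}{|\zeta|}=\frac1{4\pi\tau}\int_{|w|=\tau}e^{-iw\cdot\zeta}\,dS(w).$$
Take $\zeta=(\xi\cdot\omega,|\xi'|,0)$ and use the coordinates $w=(y,\sqrt{\tau^2-y^2}\cos\varphi,\sqrt{\tau^2-y^2}\sin\varphi)$, in which $dS=\tau\,dy\,d\varphi$.

Let $T_{\tau,y}$ be the multiplier with symbol $\mu_{\tau,y}$. It is translation by $y\omega$, composed with an operator acting only in the variables orthogonal to $\omega$. The latter commutes with multiplication by functions of $x\cdot\omega$. Hence
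$$G\big(a\,f(t-x\cdot\omega)\big)=\frac12\iint_{|y|\le\tau}f(t-\tau-x\cdot\omega+y)\,\big(T_{\tau,y}\,a(t-\tau)\big)(x)\,dy\,d\tau .$$
For the same reason, the last factor vanishes when $|x\cdot\omega-y|>\rho$. So on $Z$ only $|y|\le2\rho$ contributes.

Substitute $\tau=r+y$. The condition $|y|\le\tau$ becomes $r\ge0$ and $y\ge-r/2$. We obtain the stated formula with
$$\widehat{K_ra}(t,\xi,\omega)=\frac12\int_{\max(-r/2,\,-2\rho)}^{2\rho}\mu_{r+y,y}(\xi,\omega)\,\hat a(t-r-y,\xi,\omega)\,dy. \tag{5}$$
This defines a weight. Since $|\mu_{\tau,y}|\le1$,
$$(K_ra)^*(t,\xi)\le\frac12\int_{-2\rho}^{2\rho}a^*(t-r-y,\xi)\,dy .$$
Integrating in $\xi$ gives $\|K_ra\|_W\le2\rho\|a\|_W$. ∎

The function (5) is jointly continuous in $(r,t,\xi,\omega)$, and its decay in $\xi$ is locally uniform in the other variables. The same holds for the iterates below, so we may integrate them in $r$.

## 3. Proof of Theorem B

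Fix $\omega$ and $f,g\in C_c^\infty(\mathbb R)$. Put
$$F=f(t-x\cdot\omega),\qquad H=g(t+x\cdot\omega),\qquad\langle U,V\rangle=\iint UV\,dt\,dx .$$
The supports of $F$ and $H$ meet $Z$ in compact sets.

For a potential $q$, the function $u=\int u^-(\cdot\,;s,\omega)f(-s)\,ds$ is the smooth solution of $(\partial_t^2-\Delta+q)u=0$ that equals $F$ for $t\ll0$. Definition (1), with $\omega'=-\omega$ and tested against $f(-s)g(-s')$, reads
$$\iint D_q(t,\sigma,\omega)\,f(t-\sigma)\,g(t+\sigma)\,dt\,d\sigma=\langle qu,H\rangle. \tag{6}$$
The products $f(t-\sigma)g(t+\sigma)$ span a dense subspace of $C_c^\infty(\mathbb R^2)$. So (6) determines the distribution $D_q(\cdot,\cdot,\omega)$.

### Step 1. The Born series

We have $u=F-G(qu)$. Iterating gives
$$qu=\sum_{N<M}(-1)^Nq(Gq)^NF+(-qG)^M(qu).$$
Choose $t_0$ so that $qu=0$ for $t<t_0$. Since $\|S_\tau\|_{L^2\to L^2}\le\tau$, the $L^2$ norm of the last term at time $t\ge t_0$ is at most
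$$\|q\|_{L^\infty}^M\,\frac{(t-t_0)^{2M}}{(2M)!}\,\sup_{t'\le t}\|(qu)(t')\|_{L^2}.$$
This tends to zero locally uniformly in $t$. Hence
$$\langle qu,H\rangle=\sum_{N\ge0}(-1)^N\langle q(Gq)^NF,H\rangle.$$

Subtract these series for $q_1$ and $q_2$, using the telescoping identity
$$q_1(Gq_1)^N-q_2(Gq_2)^N=\sum_{j+l=N}(q_2G)^l\,p\,(Gq_1)^j .$$
The transpose of $G$ is $G'V(t)=\int_0^\infty S_\tau V(t+\tau)\,d\tau$. Therefore
$$\iint D\,f(t-\sigma)\,g(t+\sigma)\,dt\,d\sigma=\sum_{N\ge0}(-1)^N\sum_{j+l=N}\big\langle p\,(Gq_1)^jF,\ (G'q_2)^lH\big\rangle. \tag{7}$$

### Step 2. Each term is an integral of Radon transforms

For $r\in\mathbb R_+^j$, write $|r|=r_1+\dots+r_j$ and
$$a_r=K_{r_j}\big(q_1K_{r_{j-1}}(\cdots q_1K_{r_1}q_1)\big).$$
Applying Lemma 2 $j$ times gives, on $Z$,
$$(Gq_1)^jF=\int_{\mathbb R_+^j}a_r\,f(t-x\cdot\omega-|r|)\,dr,\qquad\|a_r\|_W\le(2\rho\varepsilon)^j .$$
An identity on $Z$ suffices at each stage, because it is next multiplied by $q_1$. On bounded time intervals only bounded $r$ contribute, so $G$ may be applied under the integral.

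The operator $G'$ is $G$ conjugated by $t\mapsto-t$. This reflection preserves $\|\cdot\|_W$ and turns $H$ into a function of $t-x\cdot\omega$. So in the same way, on $Z$,
$$(G'q_2)^lH=\int_{\mathbb R_+^l}b_{r'}\,g(t+x\cdot\omega+|r'|)\,dr',\qquad\|b_{r'}\|_W\le(2\rho\varepsilon)^l .$$
The weights $a_r$ and $b_{r'}$ do not depend on $f$ or $g$. If $j=0$ or $l=0$, the corresponding integral is absent and the weight is replaced by $1$.

Insert these formulas in (7) and integrate first over the hyperplanes $x\cdot\omega=\sigma$. The $(j,l)$ pairing becomes
$$\int_{\mathbb R_+^{j+l}}\iint R(p\,a_rb_{r'})(t,\sigma,\omega)\,f(t-\sigma-|r|)\,g(t+\sigma+|r'|)\,dt\,d\sigma\,dr\,dr'.$$
Translate $(t,\sigma)$ so that the test function is again $f(t-\sigma)g(t+\sigma)$. This gives
$$(D-Rp)(t,\sigma,\omega)=\sum_{N\ge1}(-1)^N\sum_{j+l=N}\int_{\mathbb R_+^N}R(p\,a_rb_{r'})\Big(t+\frac{|r|-|r'|}2,\ \sigma-\frac{|r|+|r'|}2,\ \omega\Big)\,dr\,dr'. \tag{8}$$

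To justify the passage from (7) to (8), note that the integrand in (8) is bounded by $C_{n,\rho}\|p\|_{L^\infty}(2\rho\varepsilon)^N$. Since $p$ is supported in $Z$, the integrand vanishes unless
$$|r|+|r'|\le2(\sigma+\rho).$$
The simplex $\{|r|+|r'|\le L\}\subset\mathbb R_+^N$ has volume $L^N/N!$. So the series (8) converges absolutely and locally uniformly, and it may be paired term by term with $f(t-\sigma)g(t+\sigma)$.

### Step 3. Summation

For $|\sigma|\le\rho$, we may restrict the integrals in (8) to $|r|+|r'|\le4\rho$. The time argument then lies within $2\rho$ of $t$. By Lemma 1, the seminorm $[\,\cdot\,]$ of the integrand is at most
$$(2\rho\varepsilon)^N\sup_{|t'-t|\le2\rho}\|p(t')\|_{L^2}.$$
There are $N+1$ pairs $(j,l)$ with $j+l=N$, and
$$\sum_{N\ge1}(N+1)\,(2\rho\varepsilon)^N\,\frac{(4\rho)^N}{N!}=(1+\theta)e^\theta-1 .$$
By Minkowski's inequality, the series (8), differentiated $m$ times in $\sigma$, converges in $L^2((-\rho,\rho)\times S^{n-1})$, and (2) holds.

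If $\varepsilon\le1/(40\rho^2)$, then $\theta\le1/5$ and $(1+\theta)e^\theta-1<0.47$. The function $t\mapsto\|p(t)\|_{L^2}$ is continuous, and it is bounded because $|p|\le2\varepsilon$. By Lemma 1 it equals $[Rp(t)]$. So (2) gives
$$\Big|\,[D(t)]-\|p(t)\|_{L^2}\Big|\le\tfrac12\|p\|_{L^\infty L^2}\qquad\text{for every }t.$$
Taking essential suprema proves (3). This completes the proof of Theorem B, and hence of Theorem A. ∎

## 4. Two further consequences

**Data on a finite time interval.** Let $\varepsilon\le1/(40\rho^2)$. By (2),
$$\|p(t)\|_{L^2}\le[D(t)]+\tfrac12\sup_{|t'-t|\le2\rho}\|p(t')\|_{L^2}.$$
Iterating gives, for every integer $L\ge0$,
$$\|p(t)\|_{L^2}\le2\sup_{|t'-t|\le2\rho L}[D(t')]+2^{-L-1}\|p\|_{L^\infty L^2}.$$
Thus data on a finite time interval determine the potential at its midpoint, up to an error that is exponentially small in the length of the interval.

**Even dimensions.** Theorem A holds for every $n\ge2$, with the data defined by (1) and with $k=\lfloor n/2\rfloor+1$.

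Indeed, the derivation of (8) does not use the parity of $n$. Let $\|\cdot\|_Y$ be the norm of $L^2(S^{n-1};H^m(\mathbb R))$. The proof of Lemma 1 gives
$$\|v\|_{L^2}\le C\|Rv\|_Y,\qquad\|R(av)(t)\|_Y\le C\|a\|_W\|v\|_{L^2},$$
where for $|\lambda|\le1$ we use the bound $V\le\|a\|_W\|v\|_{L^1}$.

Multiply (8) by a fixed $\chi(\sigma)\in C_c^\infty(-2\rho,2\rho)$ that equals $1$ on $[-\rho,\rho]$. This multiplication is bounded on $Y$, leaves $Rp$ unchanged, and restricts the integrals to $|r|+|r'|\le6\rho$. For $\varepsilon\le1$, the summation in Step 3 now gives
$$\|p(t)\|_{L^2}\le C\|D(t)\|_Y+C\varepsilon\|p\|_{L^\infty L^2},$$
with $C=C(n,\rho)$. For small $\varepsilon$ the last term is absorbed. Finally, $\|q\|_W\le C\|q\|_{C^k}$ because $k>n/2$.

## References

[BM] I. Beltiţă and A. Melin, *Local smoothing for the backscattering transform*, arXiv:0712.3865.

[ER] G. Eskin and J. Ralston, *The inverse backscattering problem in three dimensions*, Comm. Math. Phys. 124 (1989), 169–215.

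[FO] S. Filippas and L. Oksanen, *Stability for a formally determined Lorentzian inverse problem*, arXiv:2610.10413.

[KRS] V. P. Krishnan, Rakesh and S. Senapati, *Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients*, SIAM J. Math. Anal. 53 (2021).

[MU] R. Melrose and G. Uhlmann, *Generalized backscattering and the Lax–Phillips transform*, arXiv:0712.4236.

[NOS] M. Nursultanov, L. Oksanen and P. Stefanov, *The backscattering problem for time-dependent potentials*, arXiv:2407.01922.

[P] R. T. Prosser, *Formal solutions of inverse scattering problems*, J. Math. Phys. 10 (1969), 1819–1822.

[RU] Rakesh and G. Uhlmann, *Uniqueness for the inverse backscattering problem for angularly controlled potentials*, Inverse Problems 30 (2014), 065005.

[S90] P. Stefanov, *A uniqueness result for the inverse back-scattering problem*, Inverse Problems 6 (1990), 1055–1064.

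[S92] P. Stefanov, *Generic uniqueness for two inverse problems in potential scattering*, Comm. Partial Differential Equations 17 (1992), 55–68.
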